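\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\iten}{\mathbin{\widehat\otimes_\varepsilon}}
\DeclareMathOperator{\conv}{conv}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Diameter two properties in injective tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the strong diameter two property passes from a factor to an injective tensor product. Given a Banach space $Y$, the space $X\iten Y$ has this property for every $X$ having it if and only if either $Y^*$ has a one-dimensional $L$-summand, or $X\iten Y$ has the property for every non-zero $X$. The same is true for the symmetric strong diameter two property. When $Y$ has the Radon--Nikod\'ym property, the first alternative also characterises the preservation of the diameter two property and of its slice version. Finally, we renorm $C[0,1]$ to have the Daugavet property and the symmetric strong diameter two property in such a way that the unit ball of its injective square has a strongly exposed point.
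\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Banach space has the \emph{slice diameter two property} (slice-D2P), the \emph{diameter two property} (D2P) or the \emph{strong diameter two property} (SD2P) if, respectively, all slices, all non-empty relatively weakly open subsets, or all convex combinations of slices of its unit ball have diameter two. It has the \emph{symmetric strong diameter two property} (SSD2P) if, given slices $S_1,\dots,S_n$ of the unit ball and $\eps>0$, there are vectors $x_1,\dots,x_n,z$ with $x_l\pm z\in S_l$ and $\|z\|>1-\eps$. Each of these four properties implies the preceding one, and the Daugavet property implies the SD2P. See \cite{aln,hlln} for background.

Abrahamsen, Lima and Nygaard asked in 2013 how the diameter two properties are preserved by tensor products \cite[Section 5, (b)]{aln}. For the projective norm, the SD2P is inherited from two factors \cite[Corollary 3.6]{blr}, but not from one \cite{llr2}. We study the injective norm, for which the following distinction is essential.

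\begin{definition}
Let $\mathcal P$ be one of the four properties above. A Banach space $Y$ \emph{preserves} $\mathcal P$ if $X\iten Y$ has $\mathcal P$ whenever $X$ has $\mathcal P$. It \emph{forces} $\mathcal P$ if $X\iten Y$ has $\mathcal P$ for every Banach space $X\neq\{0\}$.
\end{definition}

The main known sufficient conditions are of the second kind. Acosta, Becerra Guerrero and Rodr\'iguez-Palacios proved that $Y$ forces the D2P if the dimensions of the centralizers of its even duals are unbounded \cite[Theorem 5.3]{abr}. Langemets improved the conclusion to the SSD2P \cite[Theorem 3.1]{lan}. Almost square spaces force the SD2P \cite[Corollary 2.7]{llr1}, and further positive results are in \cite{rtv,rz}.

On the negative side there are particular counterexamples. It is known that $X\iten Y$ may fail the SD2P although $X$ has the Daugavet property (see the introduction of \cite{rz} and the reference given there). Very recently, Hamad \cite{hamad} constructed a separable space with the Daugavet property whose injective square fails the Daugavet property.

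There is one obvious way to preserve a property without necessarily forcing it: if $Y=\R\oplus_\infty Z$, then $X$ is an $\ell_\infty$-summand of $X\iten Y$. By local reflexivity, it is enough that $Y^*=\R\oplus_1V$. Our main result, Theorem~\ref{thm:main}, says that there is no other way. For an arbitrary Banach space $Y$, and for $\mathcal P$ equal to the SD2P or the SSD2P,
\[
Y\text{ preserves }\mathcal P
\iff
Y^*\text{ has a one-dimensional $L$-summand, or $Y$ forces }\mathcal P.
\]
Moreover, preservation can be tested on renormings of $C[0,1]$ having both the Daugavet property and the SSD2P.

These renormings are constructed in Section~\ref{sec:spaces}. Each contains a prescribed finite-dimensional polyhedral space $F$ as a $1$-complemented subspace. In Section~\ref{sec:rigid} we prove a rigidity principle: in the absence of $L$-structure in $Y^*$, a suitable condition on the $F$-part of a tensor of norm at most one makes the remaining part weakly small. The main theorem is deduced in Section~\ref{sec:main}. In Section~\ref{sec:rnp} we treat all four properties when $Y$ has the Radon--Nikod\'ym property (RNP).

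Section~\ref{sec:square} concerns inheritance from both factors. We show that, for one of our spaces $X$, the unit ball of $X\iten X$ has a strongly exposed point. Hence the strongest of the four properties in both factors does not give even the weakest in the product. The closest earlier work is \cite{hamad}, where strongly exposed points also play a role. We claim no priority for the existence of such an example among Daugavet spaces. The point of ours is that it also has the SSD2P and is an explicit renorming of $C[0,1]$.

Finally, in Section~\ref{sec:remarks} we show that the main theorem is false for the D2P and the slice-D2P. For those two properties we do not obtain a characterisation beyond spaces with the RNP.

\section{Notation and preliminary results}\label{sec:prelim}

Banach spaces are real, and the given factors $X$, $Y$ are non-zero. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere. A \emph{polyhedral} space will mean a non-zero finite-dimensional space whose ball is a polytope. A point $y\in S_Y$ is \emph{strongly extreme} if $\limsup_n\|y\pm z_n\|\leq1$ implies $z_n\to0$. Strongly exposed points are strongly extreme.

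\subsection{Tensor products}
We regard $T\in X\iten Y$ as an operator $Y^*\to X$, so that the injective norm is the operator norm. For an operator $R\colon X\to Z$ we have $RT\in Z\iten Y$. In particular, $x^*T\in Y$ for $x^*\in X^*$. The injective norm respects subspaces and finite $\ell_\infty$-sums. If $F$ is finite-dimensional, then $F\iten Y$ is isomorphic to $Y^{\dim F}$, and its weak topology is that of pointwise convergence on $Y^*$. In this case $(F\iten Y)^{**}=F\iten Y^{**}$ isometrically \cite{dean}.

\subsection{Diameter two and Daugavet properties}
Bourgain's lemma states that every non-empty relatively weakly open subset of $B_X$ contains a convex combination of slices \cite[Lemma II.1]{ggms}. Consequently, slices may be replaced by such sets in the definitions of the SD2P and the SSD2P.

A space $X$ has the Daugavet property if and only if, for every $y\in S_X$, every slice $S$ of $B_X$ and every $\eps>0$, some $x\in S$ satisfies $\|x+y\|>2-\eps$ \cite{kssw}. Following \cite{almr}, $X$ has the \emph{$\kappa$-perfect Daugavet property} if, for every $A\subseteq S_X$ of cardinality at most $\kappa$, every slice contains an $x$ with $\|x+y\|=2$ for all $y\in A$.

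\subsection{\texorpdfstring{$L$}{L}-structure}
An \emph{$L$-projection} on $Z$ is a projection $\Pi$ with $\|z\|=\|\Pi z\|+\|z-\Pi z\|$ for all $z$. Its range is an \emph{$L$-summand}. The $L$-projections commute and form a Boolean algebra. The \emph{centralizer} of a real space consists of the operators whose adjoints have every extreme point of the dual ball as an eigenvector. We use the following known results.
\begin{enumerate}
\item[(L1)] The centralizer of $Z^*$ consists exactly of the adjoints of the operators in the closed linear span of the $L$-projections on $Z$ \cite[Section I.3]{hww}.
\item[(L2)] An ultraproduct of $L_1$-spaces is isometric to an $L_1$-space \cite[Theorem 3.3]{hei}, and so is a $1$-complemented subspace of an $L_1$-space \cite[\S17]{lacey}.
\item[(L3)] If the dimensions of the centralizers of the even duals of $Y$ have infinite supremum, then $Y$ forces the SSD2P \cite[Theorem 3.1]{lan}. By (L1), this applies whenever $Y^*$ has infinitely many $L$-projections.
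\end{enumerate}

\begin{lemma}\label{lem:cun}
If an operator $A\colon Z\to Z$ satisfies $\|Az\|+\|z-Az\|\leq\|z\|$ for all $z$, then it belongs to the closed linear span of the $L$-projections.
\end{lemma}

\begin{proof}
The map $(A,\mathrm{Id}-A)\colon Z\to Z\oplus_1Z$ is a contraction, so $A^{**}$ satisfies the same inequality. Every extreme point of $B_{Z^{**}}$ is therefore an eigenvector of $A^{**}$. Now apply (L1) to $A^*$.
\end{proof}

We can already prove the easy direction of our characterisations.

\begin{proposition}\label{prop:easy}
If $Y^*$ has a one-dimensional $L$-summand, then $Y$ preserves each of the four diameter two properties.
\end{proposition}

\begin{proof}
Let $X$ have one of them, $\mathcal P$. Since $Y^{**}=\R\oplus_\infty V$ for some $V$, we have
\[
X\iten Y^{**}=X\oplus_\infty(X\iten V).
\]
A slice of the ball of this sum contains a set $O\times\{w\}$, where $O$ is a slice of $B_X$. The same holds for non-empty relatively weakly open sets. Thus $X\iten Y^{**}$ has $\mathcal P$.

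Put $Z=X\iten Y$. Applying $(F\iten Y)^{**}=F\iten Y^{**}$ to the finite-dimensional subspaces $F$ of $X$ gives canonical isometric inclusions $Z\subseteq X\iten Y^{**}\subseteq Z^{**}$. Consider finitely many slices, or basic weakly open subsets, of $B_Z$. They are defined by strict inequalities involving finitely many elements of $Z^*$. The same inequalities define subsets of the ball of $X\iten Y^{**}$, in which we choose vectors witnessing $\mathcal P$. We may take them in the open ball. The principle of local reflexivity maps their span almost isometrically into $Z$, preserving the values of those functionals. So $Z$ has $\mathcal P$.
\end{proof}

\section{A family of renormings of \texorpdfstring{$C(K)$}{C(K)}}\label{sec:spaces}

Let $\Gamma$ be an infinite set, let $K=\{-1,1\}^\Gamma$, and fix $k_0\in K$. Let $F$ be polyhedral, with $B_F=\conv\{\pm e_1,\dots,\pm e_m\}$ and $e_i\in S_F$. Denote by $q\colon\ell_1^m\to F$ the metric quotient map $qa=\sum_i a_ie_i$. For $u=(u_i)\in C(K)^m$ and $v\in C(K)$, put
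\[
p_1(u)=\min_{a\in\ker q}\sum_{i=1}^m\|u_i+a_i\|_\infty,
\qquad
p_2(u,v)=\max_{k\in K}\bigl(\|q(u(k))\|+|v(k)|\bigr).
\]
The seminorm $\max\{p_1,p_2\}$ vanishes exactly on the space $N$ of constant pairs $(a,0)$ with $a\in\ker q$.

\begin{definition}
We let $X(F)=(C(K)^m\times C(K))/N$, with the norm $\max\{p_1,p_2\}$.
\end{definition}

We denote elements of $X(F)$ by their representatives $x=(u,v)$. Since $\|q(u(k))\|\leq p_1(u)$,
\begin{equation}\label{eq:equiv}
\max\{p_1(u),\|v\|_\infty\}\leq\|x\|\leq p_1(u)+\|v\|_\infty.
\end{equation}
Thus $X(F)$ is isomorphic to a quotient of $C(K)^{m+1}\cong C(K)$ by a finite-dimensional subspace, and hence to $C(K)$. For $\Gamma=\N$ it is isomorphic to $C[0,1]$, by Milutin's theorem. We identify $F$ isometrically with the subspace of constant pairs $(a,0)$, through $q$.

The seminorm $p_1$ combines two operations known to preserve the Daugavet property, namely $\ell_1$-sums and quotients by finite-dimensional subspaces \cite{kssw,shv}. The last coordinate provides the SSD2P. In the next proof we insert both signs on small sets that meet every relevant level set, as is done for $C(K)$ in \cite[Section 4]{almr}.

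\begin{proposition}\label{prop:daug}
The space $X(F)$ has the Daugavet property and the SSD2P. It has the $\kappa$-perfect Daugavet property for every infinite cardinal $\kappa<|\Gamma|$.
\end{proposition}

\begin{proof}
Let $\Gamma_0\subseteq\Gamma$ have infinite complement. Choose pairwise disjoint non-empty clopen sets
\[
U_n^{i,\theta}\qquad(n\in\N,\ 0\leq i\leq m,\ \theta=\pm1)
\]
depending only on coordinates outside $\Gamma_0$. Given $x\in B_{X(F)}$, take a representative $(u,v)$ with $\sum_i\|u_i\|_\infty\leq1$, and numbers $c_i\geq\|u_i\|_\infty$ with sum $1$. Define $x_n=(u^n,v^n)$ by changing $(u,v)$ as follows:
\begin{itemize}
\item on $U_n^{i,\theta}$ with $i\geq1$, set $u_i^n=\theta c_i$ and all other coordinates, including $v^n$, equal to $0$;
\item on $U_n^{0,\theta}$, set $u^n=0$ and $v^n=\theta$.
\end{itemize}
Then $\|x_n\|\leq1$. The changes are bounded and disjointly supported, so $x_n\to x$ weakly.

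Suppose that $x'=(u',v')$ depends only on $\Gamma_0$. Then $(u',v')$ takes all its values on each $U_n^{i,\theta}$. Therefore, for every $a\in\ker q$,
\[
\|u_i'+a_i+u_i^n\|_\infty=\|u_i'+a_i\|_\infty+c_i,
\]
so $p_1(u'+u^n)=p_1(u')+1$. Looking at $U_n^{0,\pm1}$, we also get $p_2(x'+x_n)=p_2(x')+1$. Hence
\[
\|x'+x_n\|=\|x'\|+1.
\]
Functions depending on finitely many coordinates are dense, which gives the Daugavet property. Any $\kappa$ continuous functions depend on at most $\kappa$ coordinates, which gives the last assertion.

For the SSD2P, take points $x_l$ in the given slices, with representatives as above, and put $U_n=U_n^{0,1}$ and $z_n=(0,\mathbf 1_{U_n})$. Then $\|z_n\|=1$. The vectors $\mathbf 1_{K\setminus U_n}x_l\pm z_n$ belong to the unit ball and converge weakly to $x_l$.
\end{proof}

We next describe how $F$ lies in $X(F)$. For $\sigma=(k_i)$ and $\tau=(l_i)$ in $K^m$, define
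\[
Q_\sigma x=\sum_i u_i(k_i)e_i,
\qquad
D_{\sigma,\tau}x=\Bigl(\frac{u_i(k_i)-u_i(l_i)}2\Bigr)_i\in\ell_1^m.
\]
These do not depend on the representative, and $Q_\sigma$ is a norm-one projection onto $F$. Write
\[
Q=Q_{(k_0,\dots,k_0)},
\qquad
r(x)=\frac12\sum_i(\max u_i-\min u_i).
\]
Since $\sum_i\|u_i-u_i(k_0)\|_\infty\leq2r(x)$, the definition of $p_2$ and \eqref{eq:equiv} give
\begin{equation}\label{eq:basic}
\|x-Qx\|\leq2r(x)+\|v\|_\infty,
\qquad
\|Qx\|+\|v\|_\infty\leq\|x\|+2r(x).
\end{equation}

\begin{lemma}\label{lem:geometry}
Let $X=X(F)$.
\begin{enumerate}
\item There is a set $\Omega$ of pairs $(P,\chi)$, where $P$ is a projection of $X$ onto $F$ and $\chi\in X^*$ vanishes on $F$, such that, for all $x\in X$,
\[
\|x\|=\max_{(P,\chi)\in\Omega}\bigl(\|Px\|+|\chi(x)|\bigr),
\qquad
\|x-Qx\|\leq3\sup_{(P,\chi)\in\Omega}|\chi(x)|.
\]
\item For every $x_0\in X$ there is an operator $D\colon X\to\ell_1^m$ such that
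\begin{align}
\|Qx-qDx\|+\|Dx\|_1&\leq\|x\|\qquad(x\in X),\label{eq:D1}\\
\|x_0-Qx_0\|&\leq8\|Dx_0\|_1+\|x_0\|-\|Qx_0\|.\label{eq:D2}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the identity $|a+b|/2+|a-b|/2=\max\{|a|,|b|\}$ in each coordinate of an optimal representative. It gives
\begin{equation}\label{eq:mid}
\bigl\|\tfrac12(Q_\sigma+Q_\tau)x\bigr\|+\|D_{\sigma,\tau}x\|_1\leq p_1(u).
\end{equation}
Suppose that each $u_i$ attains its maximum at $k_i$ and its minimum at $l_i$. Then
\[
\|u_i+a_i\|_\infty=\bigl|\tfrac12(u_i(k_i)+u_i(l_i))+a_i\bigr|+(D_{\sigma,\tau}x)_i.
\]
For this choice, equality holds in \eqref{eq:mid} and $\|D_{\sigma,\tau}x\|_1=\sum_i(D_{\sigma,\tau}x)_i=r(x)$.

For (1), let $\Omega$ consist of all pairs
\[
\Bigl(\tfrac12(Q_\sigma+Q_\tau),\ x\mapsto\sum_i(D_{\sigma,\tau}x)_i\Bigr)
\quad\text{and}\quad
\bigl(Q_{(k,\dots,k)},\ x\mapsto v(k)\bigr).
\]
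The two families compute $p_1$ and $p_2$, respectively. Also, $\sup_\Omega|\chi(x)|\geq\max\{r(x),\|v\|_\infty\}$, so the second assertion follows from \eqref{eq:basic}.

For (2), write $x_0=(u,v)$ and take $\sigma=(k_0,\dots,k_0)$. Choose $l_i$ maximising $|u_i-u_i(k_0)|$, and put $D=D_{\sigma,\tau}$. Since $Q-qD=\frac12(Q_\sigma+Q_\tau)$, inequality \eqref{eq:D1} follows from \eqref{eq:mid}. Moreover, $r(x_0)\leq2\|Dx_0\|_1$, and \eqref{eq:basic} yields \eqref{eq:D2}.
\end{proof}

\section{A rigidity principle}\label{sec:rigid}

Inequality \eqref{eq:D1} splits the norm into two terms, one of which is measured in an $\ell_1$-space. We show that, if this term does not disappear in the limit, then it produces an $L$-summand of $Y^*$ which is an $L_1$-space.

\begin{proposition}\label{prop:rigid}
Suppose that $Y^*$ has only finitely many $L$-projections and no one-dimensional $L$-summand. Let $\Xi\subseteq Y^*$ be finite and let $\eta>0$. Then there are a polyhedral space $E$ and a non-empty relatively weakly open set $V\subseteq B_{E\iten Y}$ with the following property. If $F$ is polyhedral, $\pi\colon F\to E$ is a linear contraction, and $T\in B_{X(F)\iten Y}$ satisfies $\pi QT\in V$, then
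\[
\|T\xi-QT\xi\|<\eta\qquad(\xi\in\Xi).
\]
\end{proposition}

\begin{proof}
Consider the triples $\lambda=(G,\Theta,\delta)$, where $G$ is a non-zero finite-dimensional subspace of $Y$, $\Theta\supseteq\Xi$ is a finite subset of $Y^*$, and $0<\delta<1$. Direct them by increasing $G$ and $\Theta$ and decreasing $\delta$. Let $\mathcal U$ be an ultrafilter containing all tails.

Let $E_\lambda$ be $G^*$ with a polyhedral norm $|\cdot|$ such that $(1+\delta)^{-1}\|\cdot\|\leq|\cdot|\leq\|\cdot\|$. The restriction map $\rho_\lambda\colon Y^*\to E_\lambda$ belongs to $B_{E_\lambda\iten Y}$. Put
\[
V_\lambda=\{t\in B_{E_\lambda\iten Y}\colon |t\xi-\rho_\lambda\xi|<\delta\text{ for all }\xi\in\Theta\}.
\]
Assume that no pair $(E_\lambda,V_\lambda)$ has the required property, and choose $F_\lambda$, $\pi_\lambda$, $T_\lambda$ and $\xi_\lambda\in\Xi$ witnessing this. Since $\Xi$ is finite, $\xi_\lambda$ equals a fixed $\xi_0$ on a set in $\mathcal U$. Write $Q_\lambda$ and $q_\lambda\colon\ell_1^{m_\lambda}\to F_\lambda$ for the maps associated with $X(F_\lambda)$.

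Apply Lemma~\ref{lem:geometry}(2) to $T_\lambda\xi_\lambda$ to obtain $D_\lambda$, and set
\[
U_\lambda=D_\lambda T_\lambda\colon Y^*\to\ell_1^{m_\lambda}.
\]
The images of the unit vectors under $\pi_\lambda q_\lambda$ have norm at most $1+\delta$ in $G^*$. Extending them by the Hahn--Banach theorem gives an operator
\[
W_\lambda\colon\ell_1^{m_\lambda}\to Y^*,
\qquad \|W_\lambda\|\leq1+\delta,
\qquad \rho_\lambda W_\lambda=\pi_\lambda q_\lambda.
\]
Since $\pi_\lambda Q_\lambda T_\lambda\in V_\lambda$, inequality \eqref{eq:D1} shows that, for $\xi\in\Theta$,
\begin{equation}\label{eq:approx}
|\rho_\lambda(\xi-W_\lambda U_\lambda\xi)|
\leq\delta+\|Q_\lambda T_\lambda\xi-q_\lambda U_\lambda\xi\|
\leq\delta+\|\xi\|-\|U_\lambda\xi\|_1.
\end{equation}
Also, $\|Q_\lambda T_\lambda\xi_\lambda\|\geq|\rho_\lambda\xi_\lambda|-\delta$, so \eqref{eq:D2} gives
\begin{equation}\label{eq:nonzero}
\eta\leq8\|U_\lambda\xi_\lambda\|_1+\|\xi_\lambda\|-|\rho_\lambda\xi_\lambda|+\delta.
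\end{equation}

Let $L$ be the ultraproduct of the spaces $\ell_1^{m_\lambda}$ along $\mathcal U$. Define contractions $U\colon Y^*\to L$ and $W\colon L\to Y^*$ by
\[
U\xi=(U_\lambda\xi)_{\mathcal U},
\qquad
W\bigl((a_\lambda)_{\mathcal U}\bigr)=w^*\text{-}\lim_{\mathcal U}W_\lambda a_\lambda,
\]
and put $A=WU$. Every $y\in B_Y$ eventually belongs to $G$, and then $\zeta(y)\leq(1+\delta)|\rho_\lambda\zeta|$ for all $\zeta\in Y^*$. Passing to the limit in \eqref{eq:approx} and \eqref{eq:nonzero}, we obtain
\[
\|\xi-A\xi\|+\|U\xi\|\leq\|\xi\|\quad(\xi\in Y^*),
\qquad
\|U\xi_0\|\geq\eta/8.
\]
Since $\|A\xi\|\leq\|U\xi\|$, the triangle inequality forces $\|A\xi\|=\|U\xi\|$ for all $\xi$. In particular, $A\neq0$ and Lemma~\ref{lem:cun} applies to $A$.

The Boolean algebra of $L$-projections on $Y^*$ is finite, so $A$ is a linear combination of its atoms. Choose an atom $\Pi$ with $A\Pi=\theta\Pi$ and $\theta\neq0$, and let $M=\Pi(Y^*)$. The map $\theta^{-1}U|_M\colon M\to L$ is an isometry with the contractive left inverse $\Pi W$. By (L2), $M$ is isometric to an $L_1$-space. If $\dim M\geq2$, then $M$ has a non-trivial $L$-projection. Composing it with $\Pi$ contradicts the fact that $\Pi$ is an atom. Thus $\dim M=1$, contrary to the hypothesis.
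\end{proof}

\section{The strong diameter two properties}\label{sec:main}

We are ready for the main result. In this section and the next, $\Gamma=\N$.

\begin{theorem}\label{thm:main}
Let $Y$ be a Banach space and let $\mathcal P$ be either the SD2P or the SSD2P. The following are equivalent:
\begin{enumerate}
\item $Y$ preserves $\mathcal P$.
\item $X\iten Y$ has $\mathcal P$ whenever $X$ is isomorphic to $C[0,1]$ and has both the Daugavet property and the SSD2P.
\item $Y^*$ has a one-dimensional $L$-summand, or $Y$ forces $\mathcal P$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is immediate, and (3)$\Rightarrow$(1) follows from Proposition~\ref{prop:easy}. Assume (2), and suppose that $Y^*$ has no one-dimensional $L$-summand. We prove that $Y$ forces $\mathcal P$. By (L3), we may assume that $Y^*$ has finitely many $L$-projections, so Proposition~\ref{prop:rigid} is available.

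We first show that $F\iten Y$ has $\mathcal P$ for every polyhedral $F$. Let $O_1,\dots,O_n$ be non-empty relatively weakly open subsets of its ball. Choose $t_l\in O_l$, a finite set $\Xi\subseteq Y^*$ and $\eta>0$ such that
\begin{equation}\label{eq:nbhd}
\{t\in B_{F\iten Y}\colon\|t\xi-t_l\xi\|<2\eta\text{ for all }\xi\in\Xi\}\subseteq O_l.
\end{equation}
Take $E$ and $V$ from Proposition~\ref{prop:rigid}, and fix $s\in V$.

\emph{Step 1: the test space.} Put
\[
H=(F\oplus_1E)\oplus_\infty(F\oplus_1E),\qquad X=X(H).
\]
Write elements of $H$ as $(f_1,w_1;f_2,w_2)$. For $a=1,2$, let $\alpha_a\colon H\to F$ and $\beta_a\colon H\to E$ select $f_a$ and $w_a$. The tensors
\[
t_{l,1}=(t_l,0;0,s),\qquad t_{l,2}=(0,s;t_l,0)
\]
belong to $B_{H\iten Y}$. Define
\[
O_{l,a}=\{T\in B_{X\iten Y}\colon
\beta_{3-a}QT\in V,\ \ \|QT\xi-t_{l,a}\xi\|<\eta\text{ for all }\xi\in\Xi\}.
\]
This set is relatively weakly open and contains $t_{l,a}$. By Proposition~\ref{prop:rigid},
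\begin{equation}\label{eq:close}
\|T\xi-t_{l,a}\xi\|<2\eta\qquad(T\in O_{l,a},\ \xi\in\Xi).
\end{equation}

\emph{Step 2: a norming family of maps into $F$.} Let $\mathcal R_a$ be the set of linear contractions $R\colon X\to F$ such that $Rt_{l,a}=t_l$ for all $l$. By \eqref{eq:nbhd} and \eqref{eq:close},
\begin{equation}\label{eq:push}
RT\in O_l\qquad(R\in\mathcal R_a,\ T\in O_{l,a}).
\end{equation}
We claim that
\begin{equation}\label{eq:norming}
\|T\|=\sup\{\|RT\|\colon R\in\mathcal R_1\cup\mathcal R_2\}\qquad(T\in X\iten Y).
\end{equation}
It suffices to find, for each $x\in X$, some $R\in\mathcal R_1\cup\mathcal R_2$ with $\|Rx\|=\|x\|$. By Lemma~\ref{lem:geometry}(1), there are $(P,\chi)\in\Omega$ and $a\in\{1,2\}$ with
\[
\|x\|=\|\alpha_aPx\|+\|\beta_aPx\|+|\chi(x)|.
\]
Choose $f\in S_F$ with $\alpha_aPx=\|\alpha_aPx\|f$, a functional $\varphi\in B_{E^*}$ norming $\beta_aPx$, and a sign $\theta$ with $\theta\chi(x)=|\chi(x)|$. The operator
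\[
Rz=\alpha_aPz+\bigl(\varphi(\beta_aPz)+\theta\chi(z)\bigr)f
\]
satisfies $\|Rz\|\leq\|Pz\|+|\chi(z)|\leq\|z\|$, belongs to $\mathcal R_a$, and norms $x$. This proves the claim.

\emph{Step 3: transferring the property.} By (2) and Proposition~\ref{prop:daug}, $X\iten Y$ has $\mathcal P$. Fix $\eps>0$.

If $\mathcal P$ is the SSD2P, there are $T_{l,a}$ and $U$ with $T_{l,a}\pm U\in O_{l,a}$ for all $l,a$ and $\|U\|>1-\eps$. By \eqref{eq:norming}, there are $a$ and $R\in\mathcal R_a$ with $\|RU\|>1-\eps$. By \eqref{eq:push}, $RT_{l,a}\pm RU\in O_l$ for all $l$, as required.

If $\mathcal P$ is the SD2P, let $\lambda_l\geq0$ have sum $1$. The set $\sum_{l,a}\frac12\lambda_lO_{l,a}$ has diameter two. So there are $T_{l,a},T'_{l,a}\in O_{l,a}$ such that
\[
\|\Delta_1+\Delta_2\|>4-\eps,
\qquad\text{where }\Delta_a=\sum_l\lambda_l(T_{l,a}-T'_{l,a}).
\]
Choose $a$ and $R\in\mathcal R_a$ with $\|R(\Delta_1+\Delta_2)\|>4-\eps$. As $\|\Delta_{3-a}\|\leq2$, we have $\|R\Delta_a\|>2-\eps$. By \eqref{eq:push}, the diameter of $\sum_l\lambda_lO_l$ exceeds $2-\eps$.

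\emph{Step 4: arbitrary factors.} Let $Z\neq\{0\}$, and let $S_1,\dots,S_n$ be slices of $B_{Z\iten Y}$. Each contains an algebraic tensor of norm less than one. These tensors lie in $F\otimes Y$ for some non-zero finite-dimensional $F\subseteq Z$. Give $F$ a polyhedral norm with $\|\cdot\|\leq|\cdot|\leq(1+\delta)\|\cdot\|$. For small $\delta>0$, the ball of $(F,|\cdot|)\iten Y$ is contained in $B_{Z\iten Y}$ and meets every $S_l$. Apply the preceding steps to these intersections. Returning to the original norm decreases distances by a factor of at most $1+\delta$. Since $\delta$ can be arbitrarily small, $Z\iten Y$ has $\mathcal P$.
\end{proof}

A space which forces a property has it itself. We therefore get an intrinsic criterion whenever the property really has to come from the other factor.

\begin{corollary}
If $Y$ fails the SD2P, then $Y$ preserves the SD2P if and only if $Y^*$ has a one-dimensional $L$-summand. The same statement holds for the SSD2P.
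\end{corollary}

\section{Factors with the Radon--Nikod\'ym property}\label{sec:rnp}

Under the RNP, the weak estimate of Proposition~\ref{prop:rigid} can be turned into a norm estimate. We use Phelps' theorem that the ball of a space with the RNP is the closed convex hull of its strongly exposed points \cite[Chapter VII]{du}. In particular, each slice contains slices of arbitrarily small diameter.

\begin{theorem}\label{thm:rnp}
Let $Y$ have the RNP. The following are equivalent:
\begin{enumerate}
\item $Y^*$ has a one-dimensional $L$-summand.
\item $Y$ preserves all four diameter two properties.
\item $Y$ preserves at least one of them.
\item There is $c>0$ such that all slices of $B_{X\iten Y}$ have diameter at least $c$ whenever $X$ is isomorphic to $C[0,1]$ and has the Daugavet property and the SSD2P.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:easy}, only (4)$\Rightarrow$(1) needs proof. Suppose that (1) fails, and fix $\eps>0$. Since $Y$ fails the SSD2P, (L3) shows that $Y^*$ has finitely many $L$-projections. Choose $\xi_0\in S_{Y^*}$ and $\eta>0$ such that
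\[
C=\{y\in B_Y\colon\xi_0(y)>1-2\eta\}
\]
has diameter less than $\eps$. Put $S_0=\{y\in B_Y\colon\xi_0(y)>1-\eta\}$.

Take $E$ and $V$ from Proposition~\ref{prop:rigid}, for $\Xi=\{\xi_0\}$. By Bourgain's lemma, $V$ contains a convex combination $\sum_{l=1}^n\lambda_lS_l$ of slices. Since $E\iten Y$ has the RNP, we may assume that each $S_l$ has diameter less than $\eps$. Set
\[
F=\R\oplus_\infty\ell_\infty^n(E),
\qquad
\pi(a,w_1,\dots,w_n)=\sum_l\lambda_lw_l,
\]
and let $\varphi\in F^*$ be the first coordinate functional. The ball of $F\iten Y$ is $B_Y\times(B_{E\iten Y})^n$. The sum of the functionals defining $S_0,\dots,S_n$ defines a slice $S\subseteq S_0\times\dots\times S_n$ of this ball, and $S$ has diameter at most $\eps$. Since $Q$ is a norm-one projection,
\[
\widetilde S=\{T\in B_{X(F)\iten Y}\colon QT\in S\}
\]
is a slice.

Let $T\in\widetilde S$. Then $\pi QT\in V$, so $\|T\xi_0-QT\xi_0\|<\eta$. For $(P,\chi)\in\Omega$, the functionals $\varphi P\pm\chi$ have norm at most one and agree with $\varphi$ on $F$. Hence
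\[
(\varphi P\pm\chi)(T\xi_0)>\varphi(QT\xi_0)-\eta>1-2\eta.
\]
Both vectors $(\varphi P\pm\chi)T$ therefore belong to $C$, and so $\|\chi T\|<\eps/2$. Lemma~\ref{lem:geometry}(1) now gives $\|T-QT\|\leq3\eps/2$. Thus $\widetilde S$ has diameter at most $4\eps$, and (4) fails by Proposition~\ref{prop:daug}.
\end{proof}

For instance, a reflexive space preserves any of these properties exactly when it is isometric to $\R\oplus_\infty Z$ for some, possibly zero, space $Z$.

\section{An injective square with a strongly exposed point}\label{sec:square}

In this section $F$ is the plane with the hexagonal ball $\conv\{\pm e_1,\pm e_2,\pm e_3\}$, where $e_1+e_2+e_3=0$. We put $X=X(F)$, with $\Gamma$ any infinite set. Identify $g\in F^*$ with $(g(e_1),g(e_2),g(e_3))$. The extreme points of $B_{F^*}$ are $\pm g_1,\pm g_2,\pm g_3$, where
\[
g_1=(0,1,-1),\qquad g_2=(-1,0,1),\qquad g_3=(1,-1,0).
\]
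Thus $t\mapsto(g_1t,g_2t,g_3t)$ identifies $F\iten Y$ with the space of triples in $Y$ having sum zero, under the maximum norm.

\begin{lemma}\label{lem:hex}
Let $t\in F\iten Y$ be such that $g_1t$, $g_2t$ and $g_3t$ are strongly extreme points of $B_Y$. If $T_n\in B_{X\iten Y}$ and $QT_n\to t$, then $T_n\to t$.
\end{lemma}

\begin{proof}
Put $\psi_{i,k}(u,v)=(u_i(k)-u_i(k_0))/2$. Since $g_i(e_i)=0$, we have
\[
|(g_iQ\pm\psi_{i,k})(u,v)|\leq\sum_j\|u_j\|_\infty
\]
for every representative. So these functionals have norm at most one, and
\[
\|g_it\pm\psi_{i,k}T_n\|\leq1+\|QT_n-t\|
\]
for all $i,k$. Strong extremality gives $\delta_n:=\sup_{i,k}\|\psi_{i,k}T_n\|\to0$. For $\xi\in B_{Y^*}$ we have $r(T_n\xi)\leq6\delta_n$.

Now put $\chi_k(u,v)=v(k)$. The second inequality in \eqref{eq:basic} yields
\[
\|g_1t\pm\chi_kT_n\|\leq1+12\delta_n+\|QT_n-t\|.
\]
Hence $\sup_k\|\chi_kT_n\|\to0$. The first inequality in \eqref{eq:basic} now shows that $\|T_n-QT_n\|\to0$.
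\end{proof}

\begin{theorem}\label{thm:square}
There is a Banach space $X$, isomorphic to $C[0,1]$ and having the Daugavet property and the SSD2P, such that $B_{X\iten Y}$ has a strongly exposed point in each of the following cases:
\begin{enumerate}
\item $Y$ is locally uniformly rotund and $\dim Y\geq2$;
\item $Y=X$.
\end{enumerate}
For every infinite cardinal $\kappa$, the same conclusions hold for some space $X$ with the SSD2P and the $\kappa$-perfect Daugavet property.
\end{theorem}

\begin{proof}
We use the space $X$ above, with $\Gamma=\N$ or $|\Gamma|>\kappa$, respectively. Its stated properties come from Section~\ref{sec:spaces}.

(1) By connectedness of $S_Y$, there are $y_1,y_2,y_3\in S_Y$ with sum zero. Choose $\xi_i\in S_{Y^*}$ with $\xi_i(y_i)=1$. Local uniform rotundity implies that $\xi_i$ strongly exposes $y_i$. Let $t\in F\iten Y$ correspond to this triple, and put
\[
\Phi(T)=\sum_i\xi_i(g_iQT).
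\]
Then $\|\Phi\|=\Phi(t)=3$. If $\|T_n\|\leq1$ and $\Phi(T_n)\to3$, then $g_iQT_n\to y_i$ for each $i$. Thus $QT_n\to t$, and Lemma~\ref{lem:hex} gives $T_n\to t$.

(2) We first check that $e_i$ is strongly extreme in $B_X$. Suppose that $\|e_i\pm z_n\|\leq1+\delta_n$ with $\delta_n\to0$. For $(P,\chi)\in\Omega$, averaging the two inequalities
\[
\|e_i\pm Pz_n\|+|\chi(z_n)|\leq1+\delta_n
\]
gives $|\chi(z_n)|\leq\delta_n$. So $z_n-Qz_n\to0$, by Lemma~\ref{lem:geometry}(1). Also $\|e_i\pm Qz_n\|\leq1+\delta_n$, so $Qz_n\to0$ because $e_i$ is a vertex of $B_F$.

We now use tensor notation, in order to distinguish the two factors. Let
\[
t=e_3\otimes e_2-e_2\otimes e_3.
\]
Then $(g_i\otimes\mathrm{Id})t=e_i$ for each $i$, and $\|t\|=1$. Let $h_i\in S_{F^*}$ equal $1$ at $e_i$ and $-1/2$ at $e_j$ for $j\neq i$. It strongly exposes $e_i$ in $B_F$. The functional
\[
\Phi=\sum_i g_iQ\otimes h_iQ
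\]
satisfies $\|\Phi\|=\Phi(t)=3$.

Suppose that $T_n\in B_{X\iten X}$ and $\Phi(T_n)\to3$. Then $(g_iQ\otimes Q)T_n\to e_i$ for each $i$, so $(Q\otimes Q)T_n\to t$. Let $S_n\in B_{X\iten F}$ be obtained from $(Q\otimes\mathrm{Id})T_n$ by interchanging the factors. Since $t$ is antisymmetric, $(Q\otimes\mathrm{Id})S_n\to-t$. Lemma~\ref{lem:hex}, with $Y=F$, gives $S_n\to-t$. That is, $(Q\otimes\mathrm{Id})T_n\to t$ in $F\iten X$. A second application of the lemma, with $Y=X$, gives $T_n\to t$.
\end{proof}

\section{Remarks and open questions}\label{sec:remarks}

The proof of Theorem~\ref{thm:main} uses the sets $O_{l,1}$ and $O_{l,2}$ simultaneously, which the two weaker properties do not allow. In fact, the theorem is false for those properties.

\begin{example}
There is a space $Y$, isomorphic to $c_0$, which preserves the slice-D2P and the D2P, forces neither, and whose dual has no one-dimensional $L$-summand.

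On $Y=\R^3\times c_0$, consider the norm
\[
\|(s,a,b,c)\|=\max\Bigl\{|s|,\ |b|,\ \|c\|_\infty,\ |a|+\tfrac12|b|,\ |a|+\tfrac14\|c\|_\infty,\ \tfrac23(|s|+|b|)\Bigr\}.
\]
We also write $s,a,b,c_n$ for the coordinate functionals. The functional $s+a$ strongly exposes $(1,1,0,0)$, so $Y$ forces neither property.

Each of the functionals
\[
a\pm\tfrac12b,\qquad\tfrac23(s\pm b),\qquad a\pm\tfrac14c_n
\]
is extreme in $B_{Y^*}$. Indeed, they coincide with the norm near $(0,\frac34,\pm\frac12,0)$, $(\frac34,0,\pm\frac34,0)$ and $(0,\frac78,0,\pm\frac12\mathbf 1_{\{n\}})$, respectively. After any one of them is removed, the others still span a dense subspace of $Y^*$. If $Y^*=\R\xi\oplus_1V$, however, all extreme points other than $\pm\xi$ lie in $V$. So there is no such decomposition.

The ball of $X\iten Y$ consists of the elements $T=(x_s,x_a,x_b,(x_n))\in X^3\times c_0(X)$ whose entries lie in $B_X$ and satisfy
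\[
\|x_a\pm\tfrac12x_b\|\leq1,\qquad
\|x_a\pm\tfrac14x_n\|\leq1,\qquad
\|x_s\pm x_b\|\leq\tfrac32.
\]
Let $O$ be a slice, or a relatively weakly open subset, of this ball containing $T$. If $\|x_b\|\geq1/2$, replacing $x_n$ by $\pm x_b/\|x_b\|$ keeps $T$ in the ball. For large $n$ both resulting tensors lie in $O$, and their distance is two. If $\|x_b\|\leq1/2$, then $x_s$ may be replaced by any element of $B_X$. In this case $O$ contains an isometric copy of a slice, or of a non-empty relatively weakly open subset, of $B_X$. Thus $Y$ preserves both properties.
\end{example}

By Theorem~\ref{thm:main}, this space does not preserve the SD2P. So the RNP cannot be dropped from the implication (3)$\Rightarrow$(2) of Theorem~\ref{thm:rnp}. We leave the following questions open.

\begin{question}
Which Banach spaces without the RNP preserve the slice-D2P? Which preserve the D2P?
\end{question}

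\begin{question}
Step 4 in the proof of Theorem~\ref{thm:main} shows that forcing the SD2P can be tested on finite-dimensional factors. Is it enough to test factors of some fixed dimension?
\end{question}

\end{document}
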